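\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Mpar}{{}_H\mathcal{M}^{par}}
\newcommand{\TM}{\mathbb{T}({}_H\mathcal{M})}
\newcommand{\DM}{\mathbb{D}({}_H\mathcal{M})}

\begin{document}

\title[Dilations from a commutator identity]
{Dilations of partial Hopf representations from a commutator identity}
\author{Claude}
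\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves, Batista and Vercruysse proved that a partial module over a Hopf
algebra always has a proper and minimal dilation, and that partial modules
are equivalent to global modules with a projection satisfying the
$c$-condition. We give a short, self-contained proof. One identity, valid
for any projection on a module over any algebra, shows that the axioms of a
partial representation express the vanishing of the matrix coefficients of a
commutator. Both the passage from projections to partial modules and the
passage back are read off from this identity.
\end{abstract}

\maketitle

\section{Introduction}

A representation can be cut down to a subspace that is not invariant, by
acting first and projecting afterwards. Multiplicativity is lost in the
process, and dilation theory asks how the representation can be rebuilt from
what remains. For a group, a projection that commutes with its conjugates
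leaves a partial representation. Dilations of partial group representations
were introduced by Abadie \cite{Abadie}; see \cite{Exel} for the Hilbert
space setting.

For a Hopf algebra $H$, partial actions were defined in \cite{CJ} and
globalized in \cite{AB}, a result recently extended to braided categories in
\cite{CP}. The theory of partial $H$-modules was developed in \cite{ABV1}.
In \cite{ABV2}, Alves, Batista and Vercruysse considered $H$-modules with a
projection $T$ that commutes with all operators $h_{(1)}TS(h_{(2)})$, which
they call the $c$-condition. Their main result
\cite[Theorems 4.3 and 4.4]{ABV2} says that each partial module is the
restriction of a proper and minimal pair of this kind, and that restriction
is an equivalence of categories. The later account \cite{BHV} quotes this
result and recalls the same construction; the relation with geometric
partial comodules is studied in \cite{SV}.

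The proof in \cite{ABV2} has three computational parts. The first passes
from the $c$-condition to its mirror image, using fourfold coproducts of two
variables \cite[Lemma 3.2]{ABV2}. The second verifies the axioms of a partial
module for a restriction \cite[Proposition 3.3]{ABV2}. The third verifies the
$c$-condition on a space of functions $H\to M$, by way of three auxiliary
formulas for these functions \cite[Theorem 4.3]{ABV2}. Today the first part
can be replaced by Saracco's observation that two of the five axioms are
redundant \cite[Lemma 2.11]{ABCQV}, which is again proved by calculating with
fourfold coproducts.

Our purpose is to remove these calculations. If $\pi(h)$ is the compression
of $h$ to the image of $T$, then on this image
\[
T\,h\,[T,aTb]\,l=\pi(h)\pi(a)\pi(bl)-\pi(ha)\pi(b)\pi(l)
\qquad(h,a,b,l\in H),
\]
as one sees by opening the bracket. Read from left to right, this identity
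gives the four nontrivial axioms at once. Read from right to left, it shows
that the $c$-condition is \emph{automatic} for a proper and minimal pair
whose compression is a partial module. It therefore replaces both the second
and the third part, and the construction of the dilation no longer involves
the coproduct or the antipode. The first part becomes a single conjugation in
a convolution algebra.

The theorems and the module $\ol M\subset\Hom(H,M)$ are those of
\cite{ABV2}, and this module has its origin in \cite{AB}. That any unital
linear map on an algebra is the compression of an essentially unique proper
and minimal pair is known from Han, Larson, Liu and Liu \cite{HLLL}, whose
terms are ``linearly minimal'' and ``irreducible''. Testing operators by
their matrix coefficients is a familiar device from the dilation theory of
Naimark and Stinespring, surveyed in \cite{Arveson}, and writing adjoint
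actions as conjugations under convolution is standard. What we add is the use
of the above identity in both directions, and the proof of
Lemma~\ref{le:mirror}; we do not know of an earlier appearance of this
argument. No result from the references is used in the proofs.

Section 2 fixes the definitions and puts the axioms in a common form.
Section 3 contains the identity and its consequences for projections. In
Section 4 we deduce the dilation theorem and the equivalence, and then add
short proofs of the uniqueness statements that accompany them in \cite{ABV2}.

We work over a commutative ring $\Bbbk$, for instance a field, to which
$\ot$, $\Hom$ and $\End$ refer. The letter $H$ denotes a Hopf algebra with
coproduct $h\mapsto h_{(1)}\ot h_{(2)}$, counit $\epsilon$ and antipode $S$,
which need not be bijective. Modules are left modules. An element of $H$ and
the operator by which it acts on a global module get the same name,
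juxtaposition of maps is composition, and $[X,Y]=XY-YX$.

\section{Partial modules and their axioms}

\begin{defi}[\cite{ABV1}]
A \emph{partial $H$-module} is a $\Bbbk$-module $M$ with a linear map
$\pi:H\to\End(M)$ such that, for all $h,k\in H$,
\begin{enumerate}[{(PR}1)]
\item $\pi(1)=\id_M$;
\item $\pi(h)\pi(k_{(1)})\pi(S(k_{(2)}))=\pi(hk_{(1)})\pi(S(k_{(2)}))$;
\item $\pi(k_{(1)})\pi(S(k_{(2)}))\pi(h)=\pi(k_{(1)})\pi(S(k_{(2)})h)$;
\item $\pi(h)\pi(S(k_{(1)}))\pi(k_{(2)})=\pi(hS(k_{(1)}))\pi(k_{(2)})$;
\item $\pi(S(k_{(1)}))\pi(k_{(2)})\pi(h)=\pi(S(k_{(1)}))\pi(k_{(2)}h)$.
\end{enumerate}
Partial modules form a category $\Mpar$, whose morphisms
$(M,\pi)\to(M',\pi')$ are the linear maps $g$ with $g\pi(h)=\pi'(h)g$ for all
$h\in H$.
\end{defi}

The last four axioms follow one pattern. For $w=\sum a\ot b\in H\ot H$ (a
finite sum, with indices suppressed), consider the condition
\begin{equation}\tag{$P_w$}
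\begin{aligned}
\textstyle\sum\pi(h)\pi(a)\pi(b)&=\textstyle\sum\pi(ha)\pi(b),\\
\textstyle\sum\pi(a)\pi(b)\pi(h)&=\textstyle\sum\pi(a)\pi(bh)
\end{aligned}
\qquad\text{for all }h\in H.
\end{equation}
Then (PR2) and (PR3) are $(P_w)$ for the tensors $w=k_{(1)}\ot S(k_{(2)})$,
while (PR4) and (PR5) are $(P_w)$ for the tensors $w=S(k_{(1)})\ot k_{(2)}$.

\section{Projections and commutators}

By a \emph{pair} $(N,T)$ we mean an $H$-module $N$ with a linear map
$T:N\to N$ such that $T^2=T$.

\begin{defi}[\cite{ABV2}]
A pair $(N,T)$ is \emph{proper} if $TN$ generates the $H$-module $N$, and
\emph{minimal} if $T$ annihilates no nonzero $H$-submodule of $N$. Put
\[
T_k=k_{(1)}\,T\,S(k_{(2)}),\qquad \tilde T_k=S(k_{(1)})\,T\,k_{(2)}.
\]
The \emph{$c$-condition} requires $[T,T_k]=0$ for all $k\in H$, and the
\emph{$\tilde c$-condition} requires $[T,\tilde T_k]=0$ for all $k\in H$.
\end{defi}

Given a pair, write $T=\theta\varpi$ with linear maps $\theta:M\to N$ and
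$\varpi:N\to M$ such that $\varpi\theta=\id_M$. The corresponding
\emph{compression} is
\[
\pi:H\to\End(M),\qquad \pi(h)=\varpi\,h\,\theta .
\]
It satisfies (PR1). One can always take $M=TN$, with $\theta$ the inclusion;
the compression is then $\pi_T(h)(m)=T(hm)$.

The following lemma is the heart of the proof. It uses only the algebra
structure of $H$.

\begin{lemma}\label{le:key}
Let $(N,T)$ be a pair with compression $\pi$, let
$w=\sum a\ot b\in H\ot H$, and put $C=[T,\sum aTb]$. Consider the statements
\begin{enumerate}[(i)]
\item $C=0$;
\item $\pi$ satisfies $(P_w)$.
\end{enumerate}
Then (i) implies (ii). If $(N,T)$ is proper and minimal, then (ii) implies
(i).
\end{lemma}

\begin{proof}
Substituting $T=\theta\varpi$ in $C=\sum(TaTb-aTbT)$ gives, for all
$h,l\in H$,
\begin{equation}\label{eq:key}
\varpi\,h\,C\,l\,\theta
=\sum\pi(h)\pi(a)\pi(bl)-\sum\pi(ha)\pi(b)\pi(l).
\end{equation}
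$\ul{(i)\Rightarrow(ii)}$. Put $l=1$ in \eqref{eq:key} to get the first
equation of $(P_w)$, and $h=1$ to get the second.

\noindent
$\ul{(ii)\Rightarrow(i)}$. By $(P_w)$, both sums in \eqref{eq:key} equal
$\sum\pi(h)\pi(a)\pi(b)\pi(l)$, so $\varpi hCl\theta=0$. By properness the
elements $l\theta(m)$ span $N$, so $\varpi hC=0$ for all $h$. Thus
$T=\theta\varpi$ annihilates the $H$-submodule generated by $C(N)$, and $C=0$
by minimality.
\end{proof}

The antipode axiom is needed only for the next statement.

\begin{lemma}\label{le:mirror}
The $c$-condition and the $\tilde c$-condition are equivalent.
\end{lemma}

\begin{proof}
Give $\Hom(H,\End(N))$ the convolution product
$(xy)(k)=x(k_{(1)})y(k_{(2)})$. The action $u:H\to\End(N)$ is invertible in
this algebra, with inverse $u\circ S$. Let $e(k)=\epsilon(k)T$, so that
$(ex)(k)=Tx(k)$ and $(xe)(k)=x(k)T$ for all $x$. The $c$-condition now reads
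$[e,ueu^{-1}]=0$, and the $\tilde c$-condition reads $[u^{-1}eu,e]=0$. These
two commutators are conjugate under $u$.
\end{proof}

\begin{prop}\label{pr:criterion}
Let $(N,T)$ be a pair with compression $\pi:H\to\End(M)$. If $T$ satisfies
the $c$-condition, then $(M,\pi)$ is a partial $H$-module. The converse holds
if $(N,T)$ is proper and minimal.
\end{prop}

\begin{proof}
For $w=k_{(1)}\ot S(k_{(2)})$ and $w=S(k_{(1)})\ot k_{(2)}$, the operator $C$
of Lemma~\ref{le:key} is $[T,T_k]$ and $[T,\tilde T_k]$, respectively. Under
the $c$-condition both vanish, by Lemma~\ref{le:mirror}, and
$(i)\Rightarrow(ii)$ gives (PR2)--(PR5). The converse is
$(ii)\Rightarrow(i)$ for the first of the two tensors.
\end{proof}

\begin{exmp}
Neither hypothesis can be dropped from the converse. Let $\Bbbk$ be a field,
let $H=\Bbbk\mathbb Z_2$ with generator $g$, and on $N=\Bbbk^2$ take
\[
g=\begin{pmatrix}1&0\\1&-1\end{pmatrix},\qquad
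T=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\text{so that}\qquad
T_g=\begin{pmatrix}1&0\\1&0\end{pmatrix}.
\]
This pair is proper and its compression is the trivial module, but
$TT_g=T\neq T_g=T_gT$. Transposing the matrices gives a minimal pair with the
same compression, for which the $c$-condition fails as well.
\end{exmp}

\begin{defi}[\cite{ABV2}]\label{de:T}
The objects of the category $\TM$ are the pairs satisfying the $c$-condition.
Its morphisms $(N,T)\to(N',T')$ are the linear maps $g:TN\to T'N'$ with
$g(T(hm))=T'(h\,g(m))$ for all $h\in H$ and $m\in TN$. The
\emph{restriction functor} is
\[
R:\TM\to\Mpar,\qquad R(N,T)=(TN,\pi_T),\qquad R(g)=g.
\]
It is well defined by Proposition~\ref{pr:criterion}.
\end{defi}

\section{Dilations and their uniqueness}

\begin{defi}[\cite{ABV2}]
A \emph{dilation} $((N,T),\theta)$ of a partial $H$-module $(M,\pi)$ consists
of an object $(N,T)$ of $\TM$ and an isomorphism $\theta:(M,\pi)\to R(N,T)$
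in $\Mpar$. It is called proper, or minimal, when the pair $(N,T)$ is.
\end{defi}

By Proposition~\ref{pr:criterion}, to dilate $\pi$ we only have to realize it
as the compression of a proper and minimal pair.

\begin{theorem}[{\cite[Theorem 4.3]{ABV2}}]\label{th:dilation}
Each partial $H$-module $(M,\pi)$ has a proper and minimal dilation
$((\ol M,T_\pi),\varphi)$, its \emph{standard dilation}.
\end{theorem}

\begin{proof}
Let $H$ act on $\Hom(H,M)$ by $(hf)(l)=f(lh)$. Define
$\varphi:M\to\Hom(H,M)$ by $\varphi(m)(h)=\pi(h)(m)$, let $\ol M$ be the
$H$-submodule generated by $\varphi(M)$, and let $\ev:\ol M\to M$ be
evaluation at $1$. Then
\begin{equation}\label{eq:ev}
\ev(hf)=f(h)\qquad(h\in H,\ f\in\ol M).
\end{equation}
Hence $\ev\,h\,\varphi=\pi(h)$, and in particular $\ev\,\varphi=\id_M$. So
$T_\pi=\varphi\,\ev$ is a projection of $\ol M$ onto $\varphi(M)\cong M$,
with compression $\pi$. The pair $(\ol M,T_\pi)$ is proper by definition. It
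is minimal because a submodule annihilated by $T_\pi$ is annihilated by
$\ev=\ev\,T_\pi$, and so is zero by \eqref{eq:ev}. By
Proposition~\ref{pr:criterion} it satisfies the $c$-condition. Finally
$\varphi\,\pi(h)=T_\pi\,h\,\varphi$, so $\varphi$ is an isomorphism of
partial modules onto $R(\ol M,T_\pi)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{ABV2}}]\label{th:equivalence}
The categories $\TM$ and $\Mpar$ are equivalent by means of $R$.
\end{theorem}

\begin{proof}
In Definition~\ref{de:T}, the morphisms $(N,T)\to(N',T')$ are exactly the
morphisms of partial modules $R(N,T)\to R(N',T')$, so $R$ is fully faithful.
It is essentially surjective by Theorem~\ref{th:dilation}.
\end{proof}

This completes the proof of the main result. We go on to the uniqueness of
the standard dilation, and to the form of the equivalence in which morphisms
are $H$-linear.

\begin{prop}[{\cite[Proposition 4.7]{ABV2}}]\label{pr:unique}
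Let $((N,T),\theta)$ be a proper dilation of $(M,\pi)$. There is exactly one
$H$-linear map $\Phi:N\to\ol M$ with $\Phi\theta=\varphi$. It is surjective
and satisfies $\Phi T=T_\pi\Phi$. It is bijective if and only if the dilation
is minimal.
\end{prop}

\begin{proof}
Put $\varpi=\theta^{-1}T:N\to M$, so that $T=\theta\varpi$ and
$\varpi h\theta=\pi(h)$. The formula $\Phi(n)(h)=\varpi(hn)$ defines an
$H$-linear map $N\to\Hom(H,M)$ with $\Phi\theta=\varphi$. As $\theta(M)$
generates $N$, there is no other such map, and its image is $\ol M$. From
$\ev\,\Phi=\varpi$ we get $T_\pi\Phi=\varphi\varpi=\Phi T$. The kernel of
$\Phi$ is $\{n\in N\mid T(Hn)=0\}$, which is the largest submodule
annihilated by $T$.
\end{proof}

Let $\DM$ be the category of proper and minimal pairs satisfying the
$c$-condition, whose morphisms $(N,T)\to(N',T')$ are the $H$-linear maps
$F:N\to N'$ with $FT=T'F$.

\begin{corollary}[{\cite[Corollary 4.8]{ABV2}}]
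The assignments $(N,T)\mapsto(TN,\pi_T)$ and $F\mapsto F|_{TN}$ define an
equivalence $\DM\to\Mpar$.
\end{corollary}

\begin{proof}
They define a functor because $FTh=T'hF$ for all $h\in H$. This functor is
faithful by properness and essentially surjective by
Theorem~\ref{th:dilation}. By Proposition~\ref{pr:unique}, fullness need only
be checked on standard dilations. If $g:(M,\pi)\to(M',\pi')$ is a morphism,
then $F(f)=g\circ f$ is $H$-linear and $F\varphi=\varphi'g$, so $F$ maps
$\ol M$ into $\ol{M'}$ and extends $g$. Since $\ev'F=g\,\ev$, we also have
$FT_\pi=\varphi'g\,\ev=T_{\pi'}F$.
\end{proof}

\begin{remark}
The construction of the proper and minimal pair $(\ol M,T_\pi)$ uses only
(PR1). For any linear map $\pi:H\to\End(M)$ satisfying (PR1),
Lemma~\ref{le:key} thus identifies (PR2)--(PR3) with the $c$-condition for
$T_\pi$, and (PR4)--(PR5) with the $\tilde c$-condition. By
Lemma~\ref{le:mirror} the two pairs of axioms are equivalent. This recovers
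Saracco's lemma \cite[Lemma 2.11]{ABCQV} with no further calculation.
\end{remark}

\end{document}
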